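\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{kwakkel}{Kwakkel's Classification Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newtheorem{quest}{Question}
\newtheorem*{claim}{Claim}

\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\XX}{{\mathcal X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Cl}{Cl}
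\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\homeo}{Homeo}
\DeclareMathOperator{\filled}{Fill}

\title[Components of minimal sets]{Components of Minimal Sets of Non-Resonant Torus Homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kwakkel divided the proper minimal sets of non-resonant torus homeomorphisms into three types, the third being the extensions of Cantor sets. We refine this classification by describing the connected components. In an extension of a Cantor set the generic component is either a point or an indecomposable continuum. Both cases occur, and all components can be pseudo-arcs. A continuum in the torus is a component of some disconnected minimal set if and only if it is the boundary of one of its homotopically non-trivial complementary domains. This answers Kwakkel's question on the topology of Cantor extensions, and the question left open in his erratum. We also show that the number of minimal sets can be prescribed, even among ergodic area-preserving maps with a given rotation vector.
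\end{abstract}

\maketitle

\section{Introduction and statement of results}

By Poincar\'e's classification, an orientation preserving homeomorphism of $\T^1=\R/\Z$ with irrational rotation number has exactly one minimal set, which is the circle or a Cantor set. In particular, the components of a disconnected minimal set are points. We study what replaces this statement in dimension two.

Let $\homeo_0(\T^2)$ be the group of homeomorphisms of $\T^2=\R^2/\Z^2$ isotopic to the identity. Call $\rho=(\alpha,\beta)$ \emph{irrational} if $1,\alpha,\beta$ are linearly independent over $\Q$. A map $f\in\homeo_0(\T^2)$ is \emph{non-resonant}, with \emph{rotation vector} $\rho$, if $\rho$ is irrational and, for some lift $F$ of $f$,
\[
\frac{F^n(z)-z}{n}\longrightarrow\rho\qquad\text{uniformly in } z\in\R^2 .
\]
Equivalently, the rotation set of $F$ is $\{\rho\}$. These maps have no periodic points, and they form a class denoted by $\homeo_*(\T^2)$.

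A domain in $\T^2$ is \emph{trivial}, \emph{essential} or \emph{doubly essential} if the image of its fundamental group in $\pi_1(\T^2)$ has rank $0$, $1$ or $2$. A disk is \emph{unbounded} if its lifts to $\R^2$ are unbounded. A continuum is \emph{bounded} if it lies in an open disk of $\T^2$. Our starting point is the following result of~\cite{Kw}.

\begin{kwakkel}
A minimal set $\MM\neq\T^2$ of $f\in\homeo_*(\T^2)$ is of one of the following types.
\begin{enumerate}
\item[(I)] All complementary domains are disks, and $\MM$ is connected.
\item[(II)] The complementary domains are disks and essential annuli, at least one is an annulus, and $\MM$ is disconnected.
\item[(III)] One complementary domain is doubly essential, and $\MM$ is an extension of a Cantor set. In particular, the components of $\MM$ are bounded and non-periodic, and they remain pairwise disjoint after their complementary disks are filled in.
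\end{enumerate}
\end{kwakkel}

The theorem was extended to all torus homeomorphisms by J\"ager, Kwakkel and Passeggi~\cite{JKP}, and to surfaces of higher genus by Passeggi and Xavier~\cite{PX}. These classifications are in terms of the complement of $\MM$.

Three problems were left in~\cite{Kw}. The first was whether the minimal set is unique. An example of Avila, presented in~\cite{Liu}, shows that it need not be. Liu~\cite{Liu} has recently constructed transitive area-preserving examples with uncountably many Cantor minimal sets, and has given criteria for uniqueness. The second problem~\cite[Question 2]{Kw} asks which continua are components of a minimal set of type III, and whether uncountably many, or even all, components can be non-degenerate. The examples in \cite{BCJL} and~\cite{Kw} have only countably many non-degenerate components. The third problem, raised in the erratum to~\cite{Kw}, is whether the complement of a minimal set of type II can contain a wandering unbounded disk. We solve the second and third problems, which to our knowledge were open, and we sharpen the answer to the first.

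\begin{defn}[Unshielded continua]
A continuum $\Lambda\subset\T^2$ is \emph{unshielded} if $\T^2\setminus\Lambda$ has a non-trivial component whose boundary is all of $\Lambda$.
\end{defn}

A continuum is \emph{indecomposable} if it is not the union of two proper subcontinua. A property holds for the \emph{generic} component of $\MM$ if it holds on a residual subset of the space of components, with the quotient topology.

\begin{thma}[Classification of minimal sets]
Let $\MM$ be a disconnected minimal set of $f\in\homeo_*(\T^2)$. Then every component of $\MM$ is unshielded, and exactly one of the following holds.
\begin{enumerate}
\item[(II)] $\MM$ is of type II.
\item[(IIIa)] $\MM$ is of type III, and its one-point components form a dense $G_\delta$ subset of $\MM$.
\item[(IIIb)] $\MM$ is of type III, the diameters of its components are bounded away from zero, and the generic component is indecomposable.
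\end{enumerate}
\end{thma}

Systems as in (IIIa) are the almost totally disconnected systems of~\cite{BDHSS}, and the alternative concerning diameters is elementary. The main assertion is the indecomposability in (IIIb). It depends on the embedding in a surface, since the product of a Cantor set and a circle carries minimal homeomorphisms.

\begin{cor}[Decomposable components]\label{cor:dec}
If every non-degenerate component of a minimal set of type III is decomposable, then the set is of type IIIa. In particular, its components cannot all be arcs.
\end{cor}

Our second theorem realizes all the cases of Theorem A.

\begin{thmb}[Existence of minimal sets]
Let $\rho$ be an irrational vector.
\begin{enumerate}
\item[(1)] Every unshielded continuum $\Lambda\subset\T^2$ is a component of a minimal set of some $f\in\homeo_*(\T^2)$ with rotation vector $\rho$. The minimal set can be taken of type IIIa if $\Lambda$ is bounded, and of type II otherwise.
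\item[(2)] Let $k\in\{0,1,2,\dots,\aleph_0,2^{\aleph_0}\}$ and $l,m\in\{0,1,2,\dots\}$ be not all zero. There is an ergodic area-preserving $f\in\homeo_*(\T^2)$ with rotation vector $\rho$ whose minimal sets are exactly the following:
\begin{itemize}
\item $k$ Cantor sets;
\item $l$ sets of type IIIa whose components are points and uncountably many arcs;
\item $m$ sets of type IIIb all of whose components are pseudo-arcs.
\end{itemize}
\end{enumerate}
\end{thmb}

Part (2) answers \cite[Question 2(ii)]{Kw}. In comparison with~\cite{Liu}, it determines all the minimal sets and allows any finite or countable number of them. On the other hand, we keep no control over a circle factor, which is a main concern of that paper. The next two corollaries answer \cite[Question 2(i)]{Kw} and the question in the erratum.

\begin{cor}[The possible components]\label{cor:comp}
A continuum in $\T^2$ is a component of a disconnected minimal set of some $f\in\homeo_*(\T^2)$ if and only if it is unshielded. Up to homeomorphism, the components of minimal sets of type III are exactly the boundaries of non-separating plane continua. For area-preserving $f$, they are exactly the nowhere dense non-separating plane continua.
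\end{cor}

\begin{cor}[Unbounded disks; type II]\label{cor:disk}
There is a minimal set of type II that has a wandering unbounded disk among its complementary domains.
\end{cor}

Theorem A is proved in section~\ref{sec:class} and Theorem B in section~\ref{sec:exist}. Our constructions use approximation by conjugation~\cite{AK}, partly in the Baire category form of~\cite{FH}, and those for part (2) start from Avila's example. Two steps follow Liu~\cite{Liu}, who relates his method to Potrie's~\cite{Po}: spreading a conjugacy along the orbit of a wandering annulus, and using this to obtain an invariant measure of full support. The ideas behind the arcs and the pseudo-arcs go back to Floyd~\cite{Fl} and to Handel~\cite{Ha} respectively; see also~\cite{BCJ}. The blow-up in section~\ref{sec:blow} is a variant of those in \cite{AO,BCO,Kw}.

\section{Classification of minimal sets}\label{sec:class}

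\subsection{Preliminary results}

We first describe the continua that have a non-trivial complementary domain.

\begin{lem}\label{lem:fill}
Let $\Lambda\subset\T^2$ be a continuum whose complement has a non-trivial component $E(\Lambda)$. This component is unique. Put $\filled(\Lambda)=\T^2\setminus E(\Lambda)$.
\begin{enumerate}
\item[(a)] If $E(\Lambda)$ is doubly essential, then $\Lambda$ is bounded and $\filled(\Lambda)$ is a non-separating continuum in an open disk.
\item[(b)] Otherwise $\Lambda$ is unbounded, and $\filled(\Lambda)$ is the intersection of a decreasing sequence of closed essential annuli that contain it in their interiors.
\end{enumerate}
\end{lem}

\begin{proof}
Two disjoint essential simple closed curves in $\T^2\setminus\Lambda$ bound two annuli. One of these misses $\Lambda$ and joins the curves, which gives uniqueness.

In case (a), $E(\Lambda)$ contains a connected polygonal graph carrying two independent loops. The complementary domains of this graph are disks, and one of them contains $\Lambda$. The set $\filled(\Lambda)$ is the union of $\Lambda$ and its relatively compact complementary domains in that disk.

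In case (b), $\Lambda$ is unbounded because the complement of a closed disk is doubly essential. Cut the torus along an essential simple closed curve in $E(\Lambda)$, and add two poles to obtain a sphere. The poles lie in different components of the complement of $\Lambda$, since $E(\Lambda)$ is not doubly essential. These two components are open disks, and $\filled(\Lambda)$ is the complement of their union. Exhausting them by Jordan domains gives the annuli.
\end{proof}

Thus an unshielded continuum satisfies $\Lambda=\partial\filled(\Lambda)$.

A continuum is \emph{irreducible} between two of its points if no proper subcontinuum contains both. It is \emph{unicoherent} if, whenever it is the union of two subcontinua, their intersection is connected. It is a \emph{triod} if it has a subcontinuum whose complement is the union of three non-empty, mutually separated sets. We use four classical theorems.
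\begin{enumerate}
\item[(T1)] A non-separating plane continuum is unicoherent (Janiszewski; see \cite[\S61]{Ku}).
\item[(T2)] A family of pairwise disjoint triods in the plane is countable~\cite{Mo}.
\item[(T3)] A non-degenerate unicoherent continuum that is not a triod is irreducible between some two points~\cite{So}.
\item[(T4)] If $\Lambda$ is irreducible between $a$ and $b$, and $C$ is a subcontinuum containing $a$ or $b$, then $\Lambda\setminus C$ is connected \cite[\S48]{Ku}.
\end{enumerate}

We attach two topologically invariant subsets to a continuum $\Lambda$. Let $P(\Lambda)$ be the set of $a\in\Lambda$ such that $\Lambda$ is irreducible between $a$ and some point. Call a pair of subcontinua $(B,C)$ a \emph{splitting} if $\Lambda=B\cup C$, the set $B\setminus C$ is dense in $B$, and $C\setminus B$ is dense in $C$. Both $B$ and $C$ are then proper. Let $J(\Lambda)$ be the union of the sets $B\cap C$ over all splittings.

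\begin{lem}\label{lem:PJ}
If $\Lambda$ is irreducible and decomposable, then $J(\Lambda)\ne\emptyset$, and $P(\Lambda)$ and $J(\Lambda)$ are not both dense in $\Lambda$.
\end{lem}

\begin{proof}
Let $\Lambda$ be irreducible between $a$ and $b$. Whenever $\Lambda$ is the union of two proper subcontinua, each contains exactly one of $a,b$. We always list first the one containing $a$.

Write $\Lambda=B_0\cup C_0$ with $B_0,C_0$ proper subcontinua. By (T4), $B=\Cl(\Lambda\setminus C_0)\subset B_0$ is a continuum containing $a$, and $C=\Cl(\Lambda\setminus B)\subset C_0$ is a continuum containing $b$. The set $B\setminus C$ contains $\Lambda\setminus C_0$ and so is dense in $B$. Hence $(B,C)$ is a splitting, and $J(\Lambda)\supset B\cap C\neq\emptyset$.

Suppose that $J(\Lambda)$ is dense. Then there are a splitting $(B',C')$ and a point $z\in (B'\cap C')\setminus C$. If $B'$ met $C$, irreducibility would give $B'\cup C=\Lambda$. This would imply $C'=\Cl(\Lambda\setminus B')\subset C$, contrary to the choice of $z$. So $B'\cap C=\emptyset$, and the open set $O=\Lambda\setminus(B'\cup C)$ is non-empty because $\Lambda$ is connected. We have $O\subset B\cap C'$. Thus $B\cup C'$ is a continuum containing $a$ and $b$, and it equals $\Lambda$. A point of $O$ and any other point of $\Lambda$ therefore lie together in $B$ or in $C'$. It follows that $O\cap P(\Lambda)=\emptyset$.
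\end{proof}

\subsection{Topology of the components $\Lambda_x$}

Let $\MM$ be a minimal set of type III. Let $X$ be its space of components, $\pi\colon\MM\to X$ the quotient map, and $\Lambda_x=\pi^{-1}(x)$. The space $X$ is compact, metrizable and totally disconnected, and $f$ induces a minimal homeomorphism $T$ of $X$. Since no component is periodic, $X$ is a Cantor set.

\begin{lem}\label{lem:irr}
All but countably many of the non-degenerate components of $\MM$ are irreducible.
\end{lem}

\begin{proof}
The sets $\filled(\Lambda_x)$ are pairwise disjoint, so only countably many have interior. For all other $x$, the continuum $\Lambda_x=\filled(\Lambda_x)$ is non-separating, and hence unicoherent by (T1). The components lift homeomorphically to pairwise disjoint continua in $\R^2$, so by (T2) only countably many are triods. Now apply (T3).
\end{proof}

Minimality enters through the next lemma. Recall that analytic sets have the Baire property \cite[Theorem 21.6]{Ke}.

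\begin{lem}\label{lem:analytic}
Let $S\subset\MM$ be an invariant analytic set such that $\pi(S)$ is not meagre. Then $S\cap\Lambda_x$ is dense in $\Lambda_x$ for generic $x$.
\end{lem}

\begin{proof}
Let $V$ range over a countable base of $\MM$. The set $\pi(S\cap V)$ is analytic, so it differs from an open set $O_V$ by a meagre set. Remove from $X$ all $T$-iterates of these meagre sets and of the boundaries $\partial O_V$. What remains is an invariant residual set $R$. The set $S'=S\cap\pi^{-1}(R)$ is invariant and non-empty, hence dense in $\MM$.

Let $x\in R$ and $z\in V\cap\Lambda_x$. Then $z$ is a limit of points of $S'\cap V$, and $\pi$ maps these points into $O_V$. So $x\in\Cl(O_V)$. As $x\in R$, we obtain first $x\in O_V$ and then $x\in\pi(S\cap V)$. Thus $V$ meets $S\cap\Lambda_x$.
\end{proof}

\begin{lem}\label{lem:borel}
The sets $S_P=\bigcup_xP(\Lambda_x)$ and $S_J=\bigcup_xJ(\Lambda_x)$ are invariant and analytic.
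\end{lem}

\begin{proof}
They are invariant because $f$ maps components homeomorphically onto components. Below, $B$ and $C$ range over the compact space of subcontinua of $\MM$, with the Hausdorff metric.

The pairs $(z,w)$ with $\pi(z)=\pi(w)$ form a compact set. Such a pair lies in a proper subcontinuum of its component if and only if there are $B$ and $u\in\MM$ with $z,w\in B$, $\pi(u)=\pi(z)$ and $u\notin B$. This is a $\sigma$-compact condition on $(z,w)$. Hence $S_P$ is a projection of a Borel set.

Likewise, $S_J$ is the projection of the set of triples $(z,B,C)$ satisfying three conditions: $z\in B\cap C$; no $u$ with $\pi(u)=\pi(z)$ lies outside $B\cup C$; and every basic open set that meets $B$ (respectively $C$) meets $B\setminus C$ (respectively $C\setminus B$). Each condition is Borel.
\end{proof}

\subsection{Proof of Theorem A}

\begin{proof}[Proof of Theorem A]
Being disconnected, $\MM$ is of type II or III. The union $E$ of its non-trivial complementary domains is therefore non-empty, open and invariant. Its boundary is a non-empty closed invariant subset of $\MM$, so $\partial E=\MM$. If $\Lambda$ is a component of $\MM$, then $E\subset E(\Lambda)$ by the uniqueness in Lemma~\ref{lem:fill}. Hence $\Lambda=\partial E(\Lambda)$, and $\Lambda$ is unshielded.

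Let $\MM$ be of type III. The sets $X_c=\{x:\diam\Lambda_x\ge c\}$ are closed. So the one-point components form an invariant $G_\delta$ subset of $\MM$. If this set is non-empty, it is dense, and (IIIa) holds.

Suppose that it is empty. By Baire's theorem some $X_c$ with $c>0$ has interior, so finitely many iterates of $X_c$ cover $X$. By uniform continuity of the corresponding iterates of $f$, the diameters of the components are bounded away from zero.

By Lemma~\ref{lem:irr}, $\pi(S_P)$ is residual. If $\pi(S_J)$ were not meagre, Lemmas \ref{lem:analytic} and~\ref{lem:borel} would give an $x$ for which both $P(\Lambda_x)$ and $J(\Lambda_x)$ are dense in $\Lambda_x$. This component would be irreducible and decomposable, contradicting Lemma~\ref{lem:PJ}. So the generic component is irreducible and has $J(\Lambda_x)=\emptyset$. By Lemma~\ref{lem:PJ} again, it is indecomposable, and (IIIb) holds.
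\end{proof}

Corollary~\ref{cor:dec} follows, since a set of type IIIb has non-degenerate indecomposable components.

\section{Existence of minimal sets}\label{sec:exist}

We write $d$ for the maximum metric on $\T^2$, for the metric on $\T^1$, and for the uniform distance between maps. With the uniform topology, $\homeo_0(\T^2)$ is a Polish group. All isotopies are parametrized by $s\in[0,1]$ and start at the identity.

Fix an irrational vector $\rho=(\alpha,\beta)$. We may assume $0<\beta<1$. Let $\RR_n$ be the set of $f\in\homeo_0(\T^2)$ that have a lift $F$ and an integer $k\geq1$ with
\[
\sup_z\|F^k(z)-z-k\rho\|<k/n .
\]
This set is open, and the rotation set of such a lift lies within $1/n$ of $\rho$. Hence $\bigcap_n\RR_n$ is exactly the set of non-resonant maps with rotation vector $\rho$. It is invariant under conjugation in $\homeo_0(\T^2)$.

We also use the Oxtoby--Ulam theorem~\cite{OU}: a non-atomic Borel probability measure of full support on $\T^2$ is carried to Lebesgue measure by an element of $\homeo_0(\T^2)$.

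\subsection{Two skew products over a Denjoy homeomorphism}

Let $D$ be the Denjoy homeomorphism of $\T^1$ obtained from the rotation by $\alpha$ by blowing up the orbits of $0$ and $\beta$, which are distinct. Let $K$ be its Cantor minimal set. Its unique invariant probability measure $\nu$ is non-atomic and has support $K$. The components of $\T^1\setminus K$ are called \emph{gaps}. They form two orbits, each accumulating on all of $K$.

Choose a continuous $\psi\colon\T^1\to[0,1]$ that equals $1$ on the positively oriented arc from the gap over $0$ to the gap over $\beta$, equals $0$ on the opposite arc, and changes value only inside compact subintervals of these two gaps. Then $\psi$ is integer-valued on an open set $W\supset K$, and $\int\psi\,d\nu=\beta$. Put
\[
g_1(\theta,y)=(D\theta,\,y+\beta),\qquad g_2(\theta,y)=(D\theta,\,y+\psi(\theta)).
\]
By unique ergodicity, both maps are non-resonant with rotation vector $\rho$. The only minimal set of $g_1$ is $K\times\T^1$ \cite[proof of Example 3]{Kw}. The map $g_2$ is Avila's example (see~\cite{Liu}). It equals $D\times\Id$ on $W\times\T^1$, and its minimal sets are the sets $K\times\{y\}$.

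\subsection{Slow conjugations}

The next two lemmas give conjugacies that may move points far, but change the map very little. The first acts along the orbit of a gap.

\begin{lem}\label{lem:gap}
Let $g\in\{g_1,g_2\}$, let $G$ be a gap, and let $\Gamma\subset\Cl(G)\times\T^1$ be compact. Let $S_m$ be compact neighbourhoods of $\Gamma$ decreasing to $\Gamma$. Let $(b^m_s)$ be isotopies of $\T^2$, supported in $S_m$, such that $d(b^m_s,b^m_{s'})\to0$ as $|s-s'|\to0$, uniformly in $m$.

For every $\eps>0$ there is an $N$ with the following property. For all large $m$, some $h\in\homeo_0(\T^2)$ satisfies $d(hgh^{-1},g)<\eps$, equals $b_1^m$ on $S_m$, and is the identity outside $\bigcup_{|k|\le N}g^k(S_m)$.
\end{lem}

\begin{proof}
The intervals $D^k(\Cl G)$ are pairwise disjoint, so their lengths tend to zero. Moreover $\psi$ is constant on all but one of them. Hence the maps $g^k|_\Gamma$, $k\in\Z$, are equicontinuous. Choose $\eta>0$ so that points of $\Gamma$ at distance at most $2\eta$ stay within $\eps/2$ under all iterates. Choose $N$ so that $d(b^m_s,b^m_{s'})\le\eta$ whenever $|s-s'|\le1/N$.

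For large $m$, the sets $g^k(S_m)$ with $|k|\le N$ are pairwise disjoint, and points of $S_m$ at distance at most $\eta$ stay at distance less than $\eps$ under these iterates. Put $s_k=1-|k|/N$. Define $h=g^kb^m_{s_k}g^{-k}$ on $g^k(S_m)$ for $|k|\le N$, and $h=\Id$ elsewhere. Then $hgh^{-1}g^{-1}$ equals
\[
g^k\,b^m_{s_k}(b^m_{s_{k-1}})^{-1}g^{-k}\quad\text{on } g^k(S_m),\qquad -N<k\le N,
\]
and is the identity elsewhere. So it moves every point by less than $\eps$.
\end{proof}

The second lemma acts on a tower covering $K$. Let $(b_s)$ be an isotopy of $[-1,1]\times\T^1$ that fixes the boundary pointwise, and let $\bar b_s$ be its second coordinate. Let $\omega$ be a non-decreasing modulus of continuity of $(s,u,y)\mapsto\bar b_s(u,y)$, with $\omega(t)\ge t$.

\begin{lem}\label{lem:tower}
Let $\sigma\colon K\to[0,1]$ be locally constant. Suppose that $|\sigma\circ D-\sigma|\le\delta$, and that $\sigma$ vanishes at two consecutive points of some orbit. For every $\eta>0$ there is $h\in\homeo_0(\T^2)$ with the following properties.
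\begin{enumerate}
\item[(i)] $K$ is covered by finitely many disjoint closed arcs $J$ of length less than $\eta$, and $\sigma$ has a constant value $s_J$ on $J\cap K$. On $J\times\T^1$ we have $h=(\kappa_J\times\Id)\,b_{s_J}(\kappa_J\times\Id)^{-1}$ for a homeomorphism $\kappa_J\colon[-1,1]\to J$. Elsewhere $h=\Id$.
\item[(ii)] For $x\in K$ and $y\in\T^1$, the point $h(x,y)$ lies within $\eta$ of $(x,\bar b_{\sigma(x)}(0,y))$.
\item[(iii)] The maps $hg_2h^{-1}$ and $g_2$ differ by at most $\eta$ in the first coordinate and by at most $\omega(\delta)$ in the second.
\item[(iv)] $d(h(\theta,y),h(\theta,y'))\le\max\{\eta,\omega(d(y,y'))\}$ for all $\theta,y,y'$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a non-empty clopen $B\subset K$ with $\sigma=0$ on $B\cup D^{-1}B$. The first return time $r$ to $B$ is locally constant. Partition $B$ into finitely many clopen sets $J\cap K$, where each $J$ is a closed arc with endpoints in $K$. Take the arcs so short that $r$ is constant on $J\cap K$ and that, for $0\le k<r$, the \emph{floor} $D^kJ$ has length less than $\eta$, lies in $W$, and has $\sigma$ constant on $D^kJ\cap K$.

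The sets $D^kJ\cap K$ partition $K$. Since the floors have their endpoints in $K$, they are pairwise disjoint. Extend each $J$ slightly into the two adjacent gaps, keeping all these properties.

We can now choose $\kappa_J$ so that $\kappa_J^{-1}(J\cap K)$ is as close to $0$ as we wish. On the floor $D^kJ$ use the chart $D^k\kappa_J$, and define $h$ by (i). Then (ii) and (iv) hold.

For (iii), note that $h$ is the identity over the lowest and the highest floor of each column. So $hg_2h^{-1}$ and $g_2$ can differ only over a floor that is not the highest. There $g_2=D\times\Id$. In the charts of this floor and the next, $g_2$ reads as the identity, and $hg_2h^{-1}$ reads as $b_{s'}b_s^{-1}$ with $|s-s'|\le\delta$. This gives (iii).
\end{proof}

We shall apply Lemma~\ref{lem:tower} to two sequences of functions. Choose non-empty clopen sets $B_N\subset K$ with $\nu(B_N)\le N^{-2}$. Write $\langle t\rangle=\min\{1,\max\{0,t\}\}$, and put
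\[
u_N(x)=\tfrac1N\min\{|k|:D^kx\in B_N\},\qquad \sigma_N=\langle3-u_N\rangle,\qquad\sigma_N'=\langle u_N-1\rangle .
\]
Then
\begin{equation}\label{eq:sigma}
\nu\{\sigma_N\neq0\}\le6/N,\qquad\max\{\sigma_N,\sigma'_N\}\equiv1 .
\end{equation}
For $N>12$, both functions satisfy the hypotheses of Lemma~\ref{lem:tower} with $\delta=1/N$. Moreover,
\begin{equation}\label{eq:graph}
\{(x,\sigma_N(x)):x\in K\}\longrightarrow K\times[0,1]
\end{equation}
in the Hausdorff metric. Indeed, given $\eps>0$, there is $L$ such that all orbit segments of length $L$ are $\eps$-dense in $K$. Along an orbit, $\sigma_N$ passes from $0$ to $1$ in steps of at most $1/N$, and it varies by at most $L/N$ on a segment of length $L$.

\subsection{A topological blow-up procedure}\label{sec:blow}

Call a map \emph{cell-like} if each point-inverse is homeomorphic to a non-separating plane continuum. We use two standard results.

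First, a proper cell-like surjection between surfaces can be approximated by homeomorphisms, within any positive continuous error function~\cite{Yo,Si}. Suppose that such a map between closed surfaces is injective over a closed set $Q$. Apply the theorem over the complement of $Q$, with an error tending to zero at $Q$. This shows that the approximating homeomorphisms can be taken to agree with the map over $Q$.

Second, consider an inverse sequence of compact metric spaces whose bonding maps are uniform limits of homeomorphisms. Its inverse limit is homeomorphic to each of the spaces~\cite{Br}.

\begin{lem}\label{lem:blow}
Let $f\in\homeo_*(\T^2)$ have a Cantor minimal set $\MM$, and let $\Lambda$ be a bounded unshielded continuum. There is $f'\in\homeo_*(\T^2)$, with the same rotation vector as $f$, that has a minimal set of type IIIa whose components are points and the iterates of $\Lambda$. If $\Lambda=\filled(\Lambda)$ and $f$ is area-preserving, then $f'$ preserves a non-atomic probability measure of full support.
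\end{lem}

\begin{proof}
Put $Q=\filled(\Lambda)$. Choose $z\in\MM$ and let $\OO$ be its orbit. By Moore's decomposition theorem there is a surjection $q\colon\T^2\to\T^2$, homotopic to the identity, with $q^{-1}(z)=Q$ and all other point-inverses single points. We first arrange that
\begin{equation}\label{eq:acc}
Q\cap\Cl\bigl(q^{-1}(\MM\setminus\OO)\bigr)=\Lambda .
\end{equation}
The left side is always contained in $\partial Q=\Lambda$. Choose points $c_j\notin Q$ that accumulate on all of $\partial Q$, such that the Euclidean distances from $q(c_j)$ to $z$ decrease strictly to zero. Choose points $z_j\in\MM\setminus\OO$ whose distances to $z$ also decrease strictly to zero. In polar coordinates at $z$, a homeomorphism of the form $(r,\vartheta)\mapsto(R(r),\vartheta+\Theta(r))$, supported in a small disk, sends $q(c_j)$ to $z_j$ for all large $j$. Composing $q$ with it gives~\eqref{eq:acc}.

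Now define
\[
X_\infty=\{(w_k)\in(\T^2)^{\Z}: f^k(q(w_k))\text{ does not depend on }k\}.
\]
Define $X_n$ in the same way with $|k|\le n$, so that $X_0=\T^2$. Fix $k$ with $|k|\le n$, and consider the open subset of $X_n$ on which the common value avoids the points $f^j(z)$ with $j\neq k$, $|j|\le n$. On it, the coordinate $w_k$ is a homeomorphism onto an open subset of $\T^2$. These subsets cover $X_n$, so $X_n$ is a closed surface.

The projection $X_{n+1}\to X_n$ is onto, and its point-inverses are points and two copies of $Q$. By the two results above, $X_\infty$ is a torus. The map $\phi_0\colon X_\infty\to\T^2$, $(w_k)\mapsto w_0$, is a cell-like surjection that is injective over $Q$. Identify $X_\infty$ with $\T^2$ by a homeomorphism that is close to $\phi_0$ and agrees with it over $Q$. Then $\phi=q\circ\phi_0$ is homotopic to the identity, $\phi^{-1}(z)=Q$, and $\phi_0$ is the identity on $Q$. Also, $\phi$ is injective over $\T^2\setminus\OO$.

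The shift $f'\colon(w_k)\mapsto(w_{k-1})$ is a homeomorphism with $\phi f'=f\phi$. It therefore acts trivially on homology and is isotopic to the identity. A lift of $\phi$ stays at bounded distance from the identity, so $f'$ is non-resonant with the same rotation vector as $f$.

Let $\MM'=\Cl(\phi^{-1}(\MM\setminus\OO))$. A non-empty closed invariant subset of $\MM'$ projects onto $\MM$, and so contains $\phi^{-1}(\MM\setminus\OO)$. Thus $\MM'$ is minimal. Since $\phi_0(\MM')=\Cl(q^{-1}(\MM\setminus\OO))$, equation~\eqref{eq:acc} gives $\MM'\cap Q=\Lambda$. Each component of $\MM'$ lies in a fibre of $\phi$, because $\MM$ is totally disconnected. So the components are as stated. The domain $\phi^{-1}(\T^2\setminus\MM)$ is doubly essential, and hence $\MM'$ is of type IIIa.

Finally, suppose that $Q=\Lambda$ and that $f$ preserves area. Lift Lebesgue measure by $\phi^{-1}$ from $\T^2\setminus\OO$. The result is a non-atomic $f'$-invariant measure. Since $Q=\partial Q$ is nowhere dense, $\phi^{-1}(\OO)$ is meagre. So every non-empty open set contains a one-point fibre of $\phi$, and with it the preimage of an open set. The measure therefore has full support.
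\end{proof}

\subsection{Examples of type II}

\begin{example}[Type II: a prescribed component]\label{ex:II}
Let $\Lambda$ be an unbounded unshielded continuum. There is $f\in\homeo_*(\T^2)$, with rotation vector $\rho$, whose minimal set is of type II and has $\Lambda$ as a component. Every component of the interior of $\filled(\Lambda)$ is a wandering complementary domain of this minimal set.
\end{example}

\begin{proof}
Put $A=\filled(\Lambda)$ and fix a gap $G$. Conjugation by a linear automorphism replaces $\rho$ by another irrational vector. By Lemma~\ref{lem:fill}(b), after such a conjugation and one in $\homeo_0(\T^2)$, we may assume that $A\subset G\times\T^1$. Put
\[
\Gamma=\Cl(G)\times\T^1,\qquad\NN=\Bigl(K\cup\bigcup_{k\in\Z}D^kG\Bigr)\times\T^1 .
\]
The set $\NN$ is compact and $g_1$-invariant. Let $\mathcal H$ be the group of those $H\in\homeo_0(\T^2)$ that fix $A$ pointwise.

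\begin{claim}
Let $H\in\mathcal H$, and let $U\supset H(\NN)$ and $V\supset A$ be open. There is $H'\in\mathcal H$ with $H'(\NN)\subset U$ and $H'(\Gamma)\subset V$, such that $H'g_1H'^{-1}$ is as close to $Hg_1H^{-1}$ as we wish.
\end{claim}

To prove this, take a closed essential annulus $A'\subset H^{-1}(V)\cap(G\times\T^1)$ with $A\subset\Int A'$. Take a closed arc $J$ containing $\Cl(G)$ in its interior. By the Schoenflies theorem there is an isotopy $(b_s)$, supported in $J\times\T^1$ and fixing $A$ pointwise, with $b_1(\Gamma)\subset A'$.

Let $J_m\subset J$ be closed arc neighbourhoods decreasing to $\Cl(G)$, and put $S_m=J_m\times\T^1$. Let $\kappa_m\colon J\times\T^1\to S_m$ be the identity on $\Gamma$ and an affine horizontal contraction on the two collars. The isotopies $b^m_s=\kappa_mb_s\kappa_m^{-1}$ satisfy the hypotheses of Lemma~\ref{lem:gap}. For large $m$, the resulting $h$ fixes $A$, maps $\Gamma$ into $A'$, and is supported in $H^{-1}(U)$. So $H'=Hh$ proves the claim.

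Choose open sets $V_n$ decreasing to $A$, such that every point of $\Lambda=\partial A$ is at distance less than $1/n$ from the complement of $V_n$. Fix a complete metric on $\homeo_0(\T^2)$. We construct $H_n\in\mathcal H$ with $H_n(\Gamma)\subset V_n$, nested closed neighbourhoods $\UU_n$ of $f_n=H_ng_1H_n^{-1}$ with diameters tending to zero, and nested compact neighbourhoods $U_n$ of $H_n(\NN)$, such that:
\begin{enumerate}
\item[(a)] $\UU_n\subset\RR_n$;
\item[(b)] every orbit of every map in $\UU_n$ passes within $2/n$ of every point of $\Lambda$;
\item[(c)] $U_n$ misses the boundary of a closed essential annulus $A_n$ with $A\subset A_n\subset V_n$.
\end{enumerate}

Start with $H_0=\Id$, $\UU_0=\homeo_0(\T^2)$ and $U_0=\T^2$. At step $n$, the claim gives $H_n$ with $H_n(\Gamma)\subset V_n$, $f_n\in\Int\UU_{n-1}$ and $H_n(\NN)\subset\Int U_{n-1}$. Condition (a) holds if $\UU_n$ is small.

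An open ball of radius $1/n$ centred on $\Lambda$ meets both $H_n(\Gamma)$ and its complement. So it meets $H_n(\partial\Gamma)\subset H_n(K\times\T^1)$, and hence it meets every $f_n$-orbit. By compactness, for finitely many such balls this property persists near $f_n$. Centring the balls on a $1/n$-net of $\Lambda$ gives (b).

For (c), take $A_n=H_n([\theta^-,\theta^+]\times\T^1)$, where $\theta^\pm$ are close to the two ends of $G$ and lie in gaps outside the orbit of $G$. The boundary of $A_n$ misses $H_n(\NN)$, so it misses a small enough $U_n$.

The maps $f_n$ converge to some $f\in\bigcap_n\UU_n$. By (a), $f$ is non-resonant with rotation vector $\rho$. A Hausdorff limit of a subsequence of $H_n(\NN)$ is $f$-invariant and lies in $\bigcap_nU_n$. Let $\MM$ be a minimal set inside it. By (b), $\Lambda\subset\MM$. By (c), the component of $\MM$ containing $\Lambda$ lies in $\bigcap_nA_n=A$.

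For $k\ne0$ we have $f_n^k(A)\cap A=H_n(g_1^k(A)\cap A)=\emptyset$. In the limit, $f^k(\Int A)\cap\Int A=\emptyset$. So $\Int A$ is wandering and misses $\MM$. It follows that $\Lambda$ is a component of $\MM$, and that the components of $\Int A$ are complementary domains. Finally, $\MM$ misses an essential curve and has the unbounded component $\Lambda$, so it is of type II.
\end{proof}

\subsection{Examples of type III}

We need a quantitative form of hereditary indecomposability. A continuous map $\zeta$ between compact metric spaces is \emph{$\eps$-crooked} if, for any two intersecting subcontinua $B,C$ of its domain, one of $\zeta(B),\zeta(C)$ lies in the open $\eps$-neighbourhood of the other. A compact set is $\eps$-crooked if its identity map is.

Crookedness of a map survives precomposition with any continuous map. A uniform perturbation of size $\eta$ replaces $\eps$ by $\eps+2\eta$. The $\eps$-crooked compact subsets of $\T^2$ form an open set in the Hausdorff metric, because pairs $B,C$ violating the condition pass to the limit. If a set is $\eps$-crooked for every $\eps$, then any two intersecting subcontinua are nested, so all its subcontinua are indecomposable.

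We use two classical facts~\cite{Bi,LM}. For every $\eps>0$ an interval has an $\eps$-crooked self-map fixing the endpoints. A non-degenerate, chainable, hereditarily indecomposable continuum is a pseudo-arc.

\begin{lem}\label{lem:fold}
Let $I,I^+\subset\T^1$ be closed arcs with $I\subset\Int I^+$. Let $\zeta_s\colon I\to I$ be a homotopy with $\zeta_s=\Id$ for $s\le1/2$. There is an isotopy $(b_s)$ of $[-1,1]\times\T^1$, fixing the boundary and supported in $[-1,1]\times I^+$, such that $\bar b_s(0,y)=\zeta_s(y)$ for $y\in I$.
\end{lem}

\begin{proof}
Take an affine coordinate on $I^+$ in which $I=[0,1]$. For $s\le1/2$, move points horizontally so that $(0,y)$ arrives at $(y/2,y)$ for each $y\in I$.

For $s\ge1/2$, put $b_s=c_s\circ b_{1/2}$, with $c_s$ defined as follows. Let $y(u)=\langle2u\rangle$. Let $\chi\colon[-1,1]\to[0,1]$ be continuous, equal to $1$ on $[0,1/2]$ and to $0$ at $\pm1$. On each segment $\{u\}\times I^+$, the map $c_s$ fixes the endpoints, sends $y(u)$ to $(1-\chi(u))y(u)+\chi(u)\zeta_s(y(u))$, and is affine on both sides of $y(u)$.
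\end{proof}

\begin{example}[Type III: a prescribed family of minimal sets]\label{ex:III}
For $k,l,m$ as in Theorem B(2), there is an ergodic area-preserving $f\in\homeo_*(\T^2)$ with rotation vector $\rho$ and exactly the minimal sets listed there.
\end{example}

\begin{proof}
\emph{Step 1: the Baire space.} Put $n=l+m$. In $\T^1$ choose a compact totally disconnected set $Y$ of cardinality $k$, closed arcs $I_1^+,\dots,I_n^+$, and a point $y_*$, all pairwise disjoint. Choose closed arcs $I_j\subset\Int I_j^+$ of length $2c_j\in(0,1/2)$. Call the first $l$ indices \emph{straight} and the other $m$ \emph{crooked}. Put
\[
Z=Y\cup I_1\cup\dots\cup I_n\neq\emptyset,\qquad\mu_0=\nu\times\delta_{y_*}.
\]

Consider tuples $\xi=(f,\mu,\MM_1,\dots,\MM_n)$, where $f\in\homeo_0(\T^2)$, $\mu$ is a Borel probability measure, and the $\MM_j$ are non-empty compact sets. With the uniform, weak and Hausdorff topologies they form a Polish space. Each $H\in\homeo_0(\T^2)$ acts on it by the homeomorphism
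\[
H\cdot\xi=(HfH^{-1},H_*\mu,H\MM_1,\dots,H\MM_n).
\]
Let $\xi_0=(g_2,\mu_0,K\times I_1,\dots,K\times I_n)$. Call $H$ \emph{admissible} if it fixes $K\times Y$ pointwise and satisfies the following.
\begin{itemize}
\item For straight $j$, it maps $\{x\}\times I_j$ into itself for all $x\in K$, and $\diam H(\{x\}\times I_j)>c_j$ for a set of $x$ of $\nu$-measure greater than $1/2$.
\item For crooked $j$, $\diam H(\{x\}\times I_j)>c_j$ for all $x\in K$.
\end{itemize}
The identity is admissible. Let $\XX$ be the closure of $\{H\cdot\xi_0:H\text{ admissible}\}$.

For every $\xi\in\XX$, the measure $\mu$ and the sets $\MM_j$ are $f$-invariant, and $f=g_2$ on $K\times Y$. Passing to Hausdorff limits also gives the following.
\begin{enumerate}
\item[(S)] For straight $j$ we have $\MM_j\subset K\times I_j$. Moreover $\MM_j$ contains a vertical segment of length $c_j$ over every $x$ in a set of $\nu$-measure at least $1/2$.
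\item[(C)] For crooked $j$, every point of $\MM_j$ lies in a subcontinuum of $\MM_j$ of diameter at least $c_j$.
\end{enumerate}
For (S) we use that the upper limit of a sequence of sets of measure at least $1/2$ has measure at least $1/2$.

Call a sequence $(h_N)$ in $\homeo_0(\T^2)$ a \emph{move} if $h_Ng_2h_N^{-1}\to g_2$, $(h_N)_*\mu_0\to\mu_0$, each $h_N$ fixes $K\times Y$ pointwise, and the following hold.
\begin{itemize}
\item For straight $j$, $h_N$ maps $\{x\}\times I_j$ into itself for all $x\in K$, and onto itself outside a set of $x$ whose measure tends to zero.
\item For crooked $j$, $h_N(\{x\}\times I_j)\to\{x\}\times I_j$ in the Hausdorff metric, uniformly in $x\in K$.
\end{itemize}
Since $\nu$ has support $K$, a move satisfies $h_N\cdot\xi_0\to\xi_0$. If $H$ is admissible, then $Hh_N$ is admissible for large $N$, and $Hh_N\cdot\xi_0\to H\cdot\xi_0$. So a condition is dense in $\XX$ if, for each admissible $H$, some move makes it hold at $Hh_N\cdot\xi_0$ for all large $N$.

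\smallskip
\emph{Step 2: open conditions.} Let $\eps$ range over the numbers $1/i$, let $V$ range over a countable base of non-empty open sets, and let $\varphi$ range over a countable dense subset of $C(\T^2)$. Consider the following conditions on $\xi\in\XX$.
\begin{enumerate}
\item[(1)] $f\in\RR_i$.
\item[(2)] $\int\bigl|\frac1p\sum_{t<p}\varphi\circ f^t-\int\varphi\,d\mu\bigr|\,d\mu<\eps$ for some $p\geq1$.
\item[(3)] $\MM_j$ is covered by finitely many chains of open sets of diameter less than $\eps$, links of different chains being disjoint.
\item[(4)] $\mu(V)>0$.
\item[(5)] Every $f$-orbit passes at distance less than $\eps$ from the set $(K\times Y)\cup\MM_1\cup\dots\cup\MM_n$.
\item[(6)] Every $f$-orbit in $\MM_j$ passes at distance less than $\eps$ from every point of $\MM_j$.
\item[(7)] $\MM_j$ is $\eps$-crooked, if $j$ is crooked.
\end{enumerate}
Each condition is open. For (5) and (6), note that compactness bounds the number of iterates needed. Conditions (1)--(3) hold at every $H\cdot\xi_0$, so they are dense.

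In Steps 3--6 we prove that (4)--(7) are dense. Fix an admissible $H$. Choose $\eta>0$ so that $H$ sends points at distance at most $3\eta$ to points at distance less than $\eps$.

\smallskip
\emph{Step 3: condition (4).} The open set $H^{-1}(V)$ contains a point $z\in G\times\T^1$ for some gap $G$. Let $a$ be an endpoint of $G$. Let $\Gamma\subset\Cl(G)\times\T^1$ be a straight segment from $(a,y_*)$ to $z$, with displacement vector $v$. Each iterate of $\Gamma$ misses $K\times Z$ and has $\mu_0$-measure zero.

Apply Lemma~\ref{lem:gap} to the flows of the vector fields $\chi v$, where the smooth functions $\chi\colon\T^2\to[0,1]$ equal $1$ on $\Gamma$ and have supports shrinking to $\Gamma$. We obtain maps $h_N$ with $d(h_Ng_2h_N^{-1},g_2)<1/N$ and $h_N(a,y_*)=z$. Their supports can be taken to miss $K\times Z$ and to have $\mu_0$-measure less than $1/N$. This is a move. As $(a,y_*)$ lies in the support of $\mu_0$, we have $(Hh_N)_*\mu_0(V)>0$.

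\smallskip
\emph{Step 4: condition (5).} Take an isotopy $(v_s)$ of $\T^1$ that fixes $Z$ pointwise and brings each point within $\eta$ of $Z$ at some time. To obtain one, push points first towards one end and then towards the other in each of the finitely many complementary arcs of $Z$ longer than $\eta$. Put
\begin{equation}\label{eq:vertical}
b_s(u,y)=(u,v_{s(1-|u|)}(y)).
\end{equation}
Let $h_N$ be given by Lemma~\ref{lem:tower} for $\sigma_N$, with accuracy $1/N$. It fixes $K\times Z$ pointwise, and it is the identity over $\{\sigma_N=0\}$. By \eqref{eq:sigma} and Lemma~\ref{lem:tower}(iii), $(h_N)$ is a move.

By \eqref{eq:graph} and Lemma~\ref{lem:tower}(ii), for large $N$ every set $h_N(K\times\{y\})$ has a point within $2\eta$ of $K\times Z$. Every orbit closure of $h_Ng_2h_N^{-1}$ contains one of these sets. Hence (5) holds at $Hh_N\cdot\xi_0$.

\smallskip
\emph{Step 5: condition (6).} Suppose first that $j$ is straight. Use~\eqref{eq:vertical} with an isotopy $(v_s)$, supported in $I_j^+$, that shrinks $I_j$ to a short arc at one of its ends and then slides this arc to the other end. We can arrange that $v_s(I_j)\subset I_j$ for all $s$, and that the trajectory of each $y\in I_j$ is $\eta$-dense in $I_j$.

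Suppose next that $j$ is crooked, and identify $I_j$ with $[0,1]$. Concatenate the constant homotopy with the two homotopies
\[
y\mapsto\dist((1+s)y,2\Z),\qquad y\mapsto\dist(2y+2s,2\Z).
\]
This gives a homotopy $(\zeta_s)$ through surjections of $I_j$ in which the trajectory of every point is all of $I_j$. Let $(b_s)$ be given by Lemma~\ref{lem:fold}.

In both cases, let $h_N$ be given by Lemma~\ref{lem:tower} for $\sigma_N$, with accuracy $1/N$. It is the identity outside $\T^1\times I_j^+$. The sequence is a move: in the straight case by \eqref{eq:sigma} and Lemma~\ref{lem:tower}(i), and in the crooked case by surjectivity and Lemma~\ref{lem:tower}(ii).

By~\eqref{eq:graph}, for large $N$ each set $h_N(K\times\{y\})$ with $y\in I_j$ comes within $2\eta$ of every point of $K\times I_j$. It is therefore $3\eta$-dense in $h_N(K\times I_j)$. These sets are the orbit closures of $h_Ng_2h_N^{-1}$ in $h_N(K\times I_j)$, so (6) holds at $Hh_N\cdot\xi_0$.

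\smallskip
\emph{Step 6: condition (7).} A single tower leaves the arcs over its base unfolded, so we use two. Let $\zeta^1$ be an $\eta$-crooked self-map of $I_j$ fixing the endpoints. Let $(\zeta^1_s)$ be the linear homotopy from the identity to $\zeta^1$, run during $1/2\le s\le1$. Choose $\eta'>0$ so that every $\zeta^1_s$ sends points at distance less than $\eta'$ to points at distance less than $\eta$. Define $(\zeta^2_s)$ in the same way from an $\eta'$-crooked map. All these maps are surjective, and
\begin{equation}\label{eq:crooked}
\zeta^1_s\circ\zeta^2_t\ \text{ is $\eta$-crooked whenever }\max\{s,t\}=1 .
\end{equation}
Let $(b^1_s)$ and $(b^2_s)$ be the isotopies of Lemma~\ref{lem:fold}, with moduli $\omega_1$ and $\omega_2$.

Let $h^1_N$ be given by Lemma~\ref{lem:tower} for $b^1$ and $\sigma_N$, with accuracy $1/N$. Choose $\eta_N>0$ so that $h_N^1$ sends $\eta_N$-close points to $1/N$-close points. Let $h^2_N$ be given by Lemma~\ref{lem:tower} for $b^2$ and $\sigma'_N$, with accuracy $\eta_N$. Put $h_N=h^1_Nh^2_N$. This map is the identity outside $\T^1\times I_j^+$.

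The maps $h^2_Ng_2(h^2_N)^{-1}$ and $g_2$ differ by at most $\eta_N$ horizontally and $\omega_2(1/N)$ vertically. Change one coordinate at a time, and apply Lemma~\ref{lem:tower}(iv) to $h^1_N$. This gives
\[
d\bigl(h_Ng_2h_N^{-1},\,h^1_Ng_2(h^1_N)^{-1}\bigr)\le 2/N+\omega_1(\omega_2(1/N)).
\]
Hence $h_Ng_2h_N^{-1}\to g_2$. By Lemma~\ref{lem:tower}(ii), for $x\in K$ and $y\in I_j$,
\[
d\Bigl(h_N(x,y),\ \bigl(x,\ \zeta^1_{\sigma_N(x)}\circ\zeta^2_{\sigma'_N(x)}(y)\bigr)\Bigr)\le2/N .
\]
So $(h_N)$ is a move. By \eqref{eq:sigma} and~\eqref{eq:crooked}, for large $N$ the map $y\mapsto h_N(x,y)$ is $2\eta$-crooked on $I_j$ for every $x\in K$. Every subcontinuum of $h_N(K\times I_j)$ is the image of a subinterval under one of these maps. Therefore $Hh_N(K\times I_j)$ is $\eps$-crooked.

\smallskip
\emph{Step 7: conclusion.} By Baire's theorem there are $\xi\in\XX$ arbitrarily close to $\xi_0$ that satisfy all the conditions (1)--(7). Choose one so close that $K\times Y,\MM_1,\dots,\MM_n$ are pairwise disjoint, and miss both the circle $\T^1\times\{y_*\}$ and a fixed vertical circle over a gap.

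By (1), $f$ is non-resonant with rotation vector $\rho$. By (6), each $\MM_j$ is minimal, and so is each $K\times\{y\}$ with $y\in Y$. By (5), every minimal set of $f$ meets one of these sets, and hence equals it. All of them miss the two circles, so they are of type III.

If $j$ is straight, (S) shows that the components of $\MM_j$ are points or arcs, and that uncountably many are arcs. By Corollary~\ref{cor:dec}, $\MM_j$ is of type IIIa. If $j$ is crooked, every component of $\MM_j$ is non-degenerate by (C), chainable by (3), and hereditarily indecomposable by (7). So every component is a pseudo-arc, and $\MM_j$ is of type IIIb.

By (2), the limit of the Birkhoff averages of each $\varphi$ is constant $\mu$-almost everywhere, so $\mu$ is ergodic. It has full support by (4), and no atoms since $f$ has no periodic points. A conjugation given by the Oxtoby--Ulam theorem turns $\mu$ into Lebesgue measure.
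\end{proof}

\subsection{Proof of Theorem B}

\begin{proof}[Proof of Theorem B]
Part (1) follows from Lemma~\ref{lem:blow}, applied to $g_2$, if $\Lambda$ is bounded, and from Example~\ref{ex:II} if it is not. Part (2) is Example~\ref{ex:III}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:comp}]
The first statement combines Theorem A and Theorem B(1). Components of sets of type III are bounded. By Lemma~\ref{lem:fill}, the bounded unshielded continua are exactly the boundaries of non-separating continua in open disks. This gives the second statement.

If $f$ preserves area and $\Lambda$ is a component of a set of type III, then $\filled(\Lambda)$ has pairwise disjoint iterates and therefore empty interior; compare~\cite{JKP}. So $\Lambda=\filled(\Lambda)$ is nowhere dense and non-separating. Conversely, place such a continuum in a disk of $\T^2$. Apply Lemma~\ref{lem:blow} to a map from Example~\ref{ex:III} with $k=1$, and then apply the Oxtoby--Ulam theorem.
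\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:disk}]
Let $A$ be a circle together with a band spiralling onto it:
\[
A=(\{0\}\times\T^1)\cup\bigl\{(\theta,\,y\bmod1):0<\theta\le\tfrac12,\ \tfrac1\theta\le y\le\tfrac1\theta+\tfrac12\bigr\}.
\]
Its complement is an essential domain. Its boundary $\Lambda$ consists of the circle, two spirals and a segment, and is connected. So $\Lambda$ is an unbounded unshielded continuum with $\filled(\Lambda)=A$. The interior of $A$ is an unbounded disk, and Example~\ref{ex:II} applies.
\end{proof}

\section{Concluding remarks}

In the proof of Theorem A, non-resonance is used only through Kwakkel's theorem. The alternative between (IIIa) and (IIIb) therefore holds for any torus homeomorphism and any minimal set that has infinitely many components and a doubly essential complementary domain $\Sigma$. Indeed, such a set equals $\partial\Sigma$, so its components are bounded and their fillings are pairwise disjoint. Thus the alternative also refines case (3)(ii) of the classification in~\cite{JKP}.

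Corollary~\ref{cor:comp} describes individual components completely. For generic components we have a necessary condition and one example, and we do not know the answer to the following.

\begin{quest}[Generic components]
Which indecomposable continua, other than the pseudo-arc, can be homeomorphic to the generic component of a minimal set of type IIIb?
\end{quest}

Our constructions give only homeomorphisms, and they do not produce a semi-conjugacy to a translation of the torus.

\begin{quest}[Regularity and semi-conjugacy]
Can a minimal set of type IIIb occur for a non-resonant diffeomorphism, or for a non-resonant homeomorphism that is semi-conjugate to a translation of $\T^2$?
\end{quest}

\end{document}
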